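\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\title[Convergence of the $\alpha$-Ricci flow]{Convergence of the $\alpha$-Ricci Flow on Tori and on Surfaces of Higher Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

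\begin{document}

\begin{abstract}
We prove that every $\alpha$-Ricci flow on the 2-torus with $[\alpha]\neq0$ is asymptotic to a single flat homogeneous solution, with no time-dependent change of coordinates. If $[\alpha]$ is rational with primitive length $\ell$, the relative error is $O(t^{-8\pi^2/\ell^2})$, and this exponent is optimal. If $[\alpha]$ is irrational, the error decays faster than every power of $t$, and the order of the diameter is determined by a continued fraction. In particular, the blow-down limits that Guo and Wang found for irrational classes along one sequence of times are limits of the whole family. The same conclusions hold on the $n$-torus for initial data $C^0$-close to homogeneous data. In genus at least two the answer is different: the hyperbolic blow-down limit is unique when $[\alpha]$ is rational or zero, while for almost every class each solution has uncountably many such limits.
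\end{abstract}

\maketitle

\section{Introduction}

\subsection{The \texorpdfstring{$\alpha$}{alpha}-Ricci flow}

Let $M$ be a closed connected manifold. Metrics $g(t)$ and closed 1-forms $\alpha(t)$ on $M$ form an \emph{$\alpha$-Ricci flow} if
\begin{equation}\label{flow}
\frac{\partial g}{\partial t}=-2\ric+\frac12\,\alpha\otimes\alpha,\qquad
\frac{\partial\alpha}{\partial t}=-dd_g^*\alpha .
\end{equation}
The class $[\alpha]\in H^1(M,\R)$ does not depend on $t$. For exact $\alpha$ this is List's flow \cite{Li}, which describes the Ricci flow of warped products on $M\times S^1$. When the periods of $\alpha$ are discrete, it is M\"uller's Ricci--harmonic map flow \cite{Mu} with a circle as target.

Lott and Sesum \cite{LS} treated exact forms on surfaces. On the torus they proved convergence to a flat metric. In higher genus they proved that the thick part of $t^{-1}g(t)$ becomes hyperbolic. Guo and Wang \cite{GW} treated nonzero classes on the 2-torus, building on Lott's work on collapsing Ricci flows \cite{Lo10}; see also \cite{Lo26}. Their main theorem is our starting point.

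\subsection{Earlier results on \texorpdfstring{$\T^2$}{T2}}

\begin{definition}[\cite{GW}]
A nonzero class $[\alpha]$ is \emph{rational} if its group of periods is $\ell\Z$ for some $\ell>0$. The number $\ell$ is its \emph{primitive length}. Otherwise the periods are dense in $\R$, and $[\alpha]$ is \emph{irrational}.
\end{definition}

Write $(g_s(t),\alpha_s(t))=(s^{-1}g(st),\alpha(st))$ for the blow-downs, and use tildes for lifts to the universal cover. In coordinates $(\theta,v)\in\R\times\R^{n-1}$, the flat expander is
\begin{equation}\label{expander}
g^*(t)=t\,d\theta^2+|dv|^2,\qquad \alpha^*=\sqrt2\,d\theta .
\end{equation}
For a rational class on $\T^2$, \cite[Theorem 1.9]{GW} states that $(M,g_s(1))$ converges to a circle of length $\ell/\sqrt2$ and that $(\tilde g_s,\tilde\alpha_s)$ converges to $(g^*,\alpha^*)$ as $s\to\infty$. For an irrational class, it produces \emph{one} sequence $s_i\to\infty$ along which $(M,g_{s_i}(1))$ converges to a point and the lifts converge to $(g^*,\alpha^*)$. Full convergence is left open in \cite[Remark 1.15]{GW}. The theorem gives no rate in either case.

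\subsection{Long-time behavior on \texorpdfstring{$\T^2$}{T2}}

We prove full convergence as a consequence of a statement about the unrescaled flow.

\begin{definition}
A \emph{model solution} on $M=\T^n$ is a pair
\[
\bar g(t)=B+\frac t2\,\bar\alpha\otimes\bar\alpha,\qquad \bar\alpha\neq0,
\]
where the symmetric 2-tensor $B$ and the 1-form $\bar\alpha$ have constant coefficients for some diffeomorphism $M\cong\R^n/\Z^n$, and $B$ is positive definite on $\ker\bar\alpha$. It solves \eqref{flow} on some interval $[t_0,\infty)$. We let $\mu(t)$ be the first positive eigenvalue of the Laplacian of $\bar g(t)$, and put $I(t)=\int_{t_0}^t\mu(s)\,ds$.
\end{definition}

We measure the distance from a solution to a model by the scale-invariant quantities
\[
\Theta_j(t)=t^{j/2}\sup_M\Big(|\bar\nabla^j(g(t)-\bar g(t))|_{\bar g(t)}+t^{1/2}|\bar\nabla^j(\alpha(t)-\bar\alpha)|_{\bar g(t)}\Big).
\]

\begin{theorem}\label{t:main}
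Let $(g(t),\alpha(t))$ be an $\alpha$-Ricci flow on $M=\T^2$ with $[\alpha]\ne0$. There is a model solution with $[\bar\alpha]=[\alpha]$ such that the following hold for every $j\ge0$.
\begin{enumerate}[label=(\roman*)]
\item If $[\alpha]$ is rational, then
\[
\Theta_j(t)=O(t^{-\lambda}),\qquad \lambda=\frac{8\pi^2}{\ell^2}.
\]
The exponent is optimal: every rational class contains a solution with $\sup_M|R(t)|\ge c\,t^{-1-\lambda}$ for some $c>0$ and all large $t$.
\item If $[\alpha]$ is irrational, then $I(t)/\log t\to\infty$ and
\[
\Theta_j(t)=O\big(e^{-(1-\kappa)I(t)}\big)\qquad\text{for every }\kappa>0.
\]
In particular, $\alpha(t)$ and $g(t)-\frac t2\bar\alpha\otimes\bar\alpha$ converge in $C^\infty(M)$ faster than every power of $t$.
\item In both cases $(\tilde g_s(t),\tilde\alpha_s(t))$ converges smoothly and equivariantly to $(g^*(t),\alpha^*)$ as $s\to\infty$. The limit group consists of all translations whose $\theta$-component lies in $Z$, where $Z=(\ell/\sqrt2)\Z$ in case (i) and $Z=\R$ in case (ii). Moreover, $(M,t^{-1}g(t))$ converges in the Gromov--Hausdorff sense to $\R/Z$, which is a point in case (ii).
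\end{enumerate}
\end{theorem}

The theorem also determines how fast the torus collapses to a point. We write $a\asymp b$ if $a/b$ lies between two positive constants.

\begin{corollary}\label{c:diameter}
Suppose the periods of $\alpha$ on a basis of $H_1(\T^2,\Z)$ have irrational ratio $\omega$. Let $q_k$ be the denominators of the convergents of $\omega$. Then, for all large $k$,
\[
\diam(M,g(t))\asymp\min\Big\{\frac{\sqrt t}{q_k},\ q_{k+1}\Big\}\qquad\text{for }q_k^4\le t\le q_{k+1}^4 .
\]
Hence $\diam(M,g(t))\asymp t^{1/4}$ if and only if $\omega$ is badly approximable, and in that case $\Theta_j(t)=O(e^{-c\sqrt t})$ for some $c>0$. If $\nu\in[2,\infty]$ is the irrationality exponent of $\omega$, then
\[
\liminf_{t\to\infty}\frac{\log\diam(M,g(t))}{\log t}=\frac14,\qquad
\limsup_{t\to\infty}\frac{\log\diam(M,g(t))}{\log t}=\frac12-\frac1{2\nu}.
\]
\end{corollary}

\subsection{Higher dimension and higher genus}

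Guo and Wang expect similar behavior on tori of higher dimension \cite[Remark 1.13]{GW}. We confirm this near the homogeneous data, with a threshold that depends on neither the class nor the shape of the torus.

\begin{theorem}\label{t:stability}
For each $n\ge2$ there is $\eps=\eps(n)>0$ with the following property. Let $g_0$ be a flat metric on $\T^n$ and let $a\neq0$ be a parallel 1-form. Suppose that a smooth metric $g(0)$ and a smooth closed 1-form $\alpha(0)$ satisfy
\[
|g(0)-g_0|_{g_0}\le\eps,\qquad |\alpha(0)-a|_{g_0}\le\eps|a|_{g_0}.
\]
Then the $\alpha$-Ricci flow exists for all $t\ge0$, and the conclusions of Theorem~\ref{t:main} hold.
\end{theorem}

Now let $M$ be a closed oriented surface of genus $p\ge2$, a case left aside in \cite{GW}. Let $X(t)$ be the point of Teichm\"uller space given by the conformal class of $g(t)$. We call the solution \emph{convergent} if the image of $X(t)$ has a limit in the Deligne--Mumford compactification of moduli space. This describes the blow-downs: by Lemma~\ref{l:thick}, the pointed Gromov--Hausdorff limits of $t^{-1}g(t)$ based in the thick part of $X(t)$ are the components of the limit points of $X(t)$, with their complete metrics of scalar curvature $-1$.

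\begin{theorem}\label{t:genus}
Let $M$ be a closed oriented surface of genus $p\ge2$.
\begin{enumerate}[label=(\roman*)]
\item If $[\alpha]$ is rational or zero, then the path $X(t)$ has finite Weil--Petersson length. In particular, every solution is convergent.
\item A class in $H^1(M,\R)$ contains a convergent solution if and only if it is Poincar\'e dual to a real linear combination of disjoint simple closed curves. The other classes form a set of full measure, and every solution in one of them has uncountably many non-isometric blow-down limits.
\end{enumerate}
\end{theorem}

So full convergence for all irrational classes is special to genus one. For $[\alpha]=0$, part (i) adds uniqueness of the hyperbolic limit to \cite[Theorem 1.1(iv)]{LS}. Uniqueness and non-uniqueness of limits have also been studied for the related Teichm\"uller harmonic map flow \cite{KRT}.

\begin{remark}
Three questions are not settled here. We do not know whether the bound on $\Theta_j$ in Theorem~\ref{t:main}(ii) is optimal. We do not treat arbitrary data on $\T^n$ for $n\ge3$. For an irrational class dual to disjoint curves in higher genus, we do not decide whether \emph{all} solutions are convergent.
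\end{remark}

\subsection{Sketch of the proof}

The entropy used in \cite{GW} is monotone only under a condition on the collapsed limit. We use instead the product of the area $V$ and the energy $E=\int|\alpha|^2$, which on $\T^2$ is nonincreasing along the flow itself. Poincar\'e duality, together with an idea of Ilmanen and Knopf \cite{IK}, bounds $EV$ away from zero. This forces the estimate $|\alpha|^2\le2/t$ to be asymptotically an equality, and so every solution eventually satisfies the hypothesis of Theorem~\ref{t:stability}.

For that theorem we use the DeTurck gauge, in which $\alpha$ stays exactly constant. The first estimates follow Shi \cite{Sh} and Schn\"urer--Schulze--Simon \cite{SSS}. The rate comes from a Poincar\'e inequality for the spatial mean of the metric. Unlike the stability results of \cite{Kn} and \cite[Appendix A]{GW}, this requires no symmetry. Removing the gauge needs an additional argument when $\lambda\le1/2$.

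In higher genus, the decay $E=O(1/\log t)$ of \cite{LS} just fails to give finite length. For a rational class, $\alpha$ has a circle-valued primitive. The bound of Otal and Rosas \cite{OR} on the number of small eigenvalues shows that this primitive is concentrated near boundedly many values. This gives a gradient inequality of \L ojasiewicz type, which improves the decay to $O((\log t)^{-7/5})$.

\subsection{Organization of the paper}

Section~\ref{s:prelim} collects known estimates, and Section~\ref{s:model} describes the model solutions. Section~\ref{s:monotone} contains the monotonicity argument on $\T^2$. Theorem~\ref{t:stability} is proved in Section~\ref{s:stability}, Theorem~\ref{t:main} and Corollary~\ref{c:diameter} in Section~\ref{s:main}, and Theorem~\ref{t:genus} in Section~\ref{s:genus}.

\section{Preliminaries}\label{s:prelim}

The letters $c$ and $C$ denote positive constants that may change from line to line. We write $\dv\alpha=-d^*\alpha$.

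Suppose a closed 1-form $\beta$ solves $\partial_t\beta=-dd^*\beta$ along \eqref{flow}. The Bochner formula gives
\begin{equation}\label{bochner}
(\partial_t-\Delta)|\beta|^2=-2|\nabla\beta|^2-\tfrac12\langle\alpha,\beta\rangle^2 .
\end{equation}
Hence $\sup_M|\beta|$ is nonincreasing. Taking $\beta=\alpha$ gives $|\alpha|^2\le2/t$.

Let $M$ be a closed oriented surface. The function $R^\alpha=R-\frac14|\alpha|^2$ satisfies $(\partial_t-\Delta)R^\alpha\ge(R^\alpha)^2$ by \cite[Theorem 4.2]{GW}. So the inequality
\begin{equation}\label{scalar}
R^\alpha\ge-1/t
\end{equation}
is preserved, and it holds for every solution that starts at $t=0$. Put $V=\vol(M,g)$ and $E=\int_M|\alpha|^2dV$. We have $\partial_t\,dV=-R^\alpha dV$ and $\partial_t|\alpha|^2=R|\alpha|^2-\frac12|\alpha|^4+2\langle d\dv\alpha,\alpha\rangle$. Therefore, as in \cite[Section 2.2]{LS},
\begin{equation}\label{VE}
V'=-4\pi\chi(M)+\frac14E,\qquad E'=-\int_M\Big(2(\dv\alpha)^2+\frac14|\alpha|^4\Big)dV .
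\end{equation}

We use the following a priori results.

\begin{theorem}[{\cite[Theorem 1.1 and Corollary 5.2]{GW}}]\label{t:GW}
Every $\alpha$-Ricci flow on $\T^2$ exists on $[0,\infty)$ and satisfies $|R|\le C/(1+t)$ and $\diam(M,g(t))\le C(1+\sqrt t)$. Every sequence $s_i\to\infty$ has a subsequence along which $(\tilde g_{s_i},\tilde\alpha_{s_i})$ converges, in the pointed $C^\infty$ sense, to a complete solution on $\R^2\times(0,\infty)$.
\end{theorem}

The proof of long-time existence in \cite[Theorem 4.4]{GW}, like that of \cite[Proposition 2.8]{LS}, shows that a finite-time singularity would have the round sphere as a blow-up limit. It uses only that the closed oriented surface $M$ is not a sphere. So solutions exist for all time in every positive genus. For rational classes see also \cite[Theorem 1.1]{BR}.

\section{Model solutions}\label{s:model}

Let $(\bar g(t),\bar\alpha)$ be a model solution on $\T^n$. On the universal cover, choose linear coordinates in which $\bar\alpha=\sqrt2\,d\theta$, the vectors $\partial_{v^i}$ are $B$-orthonormal, and $\partial_\theta$ is $B$-orthogonal to them. Then
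\[
M=\R^n/\Gamma,\qquad(\bar g(t),\bar\alpha)=(g^*(t+t_*),\alpha^*)
\]
for a lattice $\Gamma$ and some $t_*\in\R$. The closure of $\theta(\Gamma)$ is the group $Z$ of Theorem~\ref{t:main}.

\begin{lemma}\label{l:spectrum}
The function $\mu$ is nonincreasing. If $[\bar\alpha]$ is rational, then $\mu(t)=\lambda/(t+t_*)$ for large $t$. If $[\bar\alpha]$ is irrational, then $t\mu(t)\to\infty$, and so $I(t)/\log t\to\infty$.
\end{lemma}

\begin{proof}
The positive eigenvalues are $|\xi_v|^2+\xi_\theta^2/(t+t_*)$, where $\xi\ne0$ runs over the lattice of constant 1-forms with periods in $2\pi\Z$. They are nonincreasing in $t$, and
\[
(t+t_*)\mu(t)=\min_{\xi\neq0}\big((t+t_*)|\xi_v|^2+\xi_\theta^2\big).
\]
For $t+t_*\ge1$, only a fixed finite set of $\xi$ can give a value below any given bound. Each $\xi$ with $\xi_v\ne0$ gives a value tending to infinity. In the irrational case there are no other $\xi$. In the rational case the others are the multiples of $2\pi\bar\alpha/\ell$, for which $\xi_\theta^2=\lambda$.
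\end{proof}

\begin{proposition}\label{p:blowdown}
If a solution on $\T^n$ satisfies $\Theta_j(t)\to0$ for all $j$, then the conclusions of Theorem~\ref{t:main}(iii) hold.
\end{proposition}

\begin{proof}
The distance functions on $M$ of the metrics $d\theta^2+s^{-1}|dv|^2$ decrease, as $s\to\infty$, to the continuous pseudodistance $d_\infty(x,y)=\operatorname{dist}(\theta(x)-\theta(y),Z)$. By Dini's theorem the convergence is uniform. Since $\Theta_0\to0$, the spaces $(M,t^{-1}g(t))$ converge to $\R/Z$.

The map $\Psi_s(\theta,v)=(\theta,\sqrt s\,v)$ preserves $\alpha^*$ and pulls $s^{-1}\bar g(st)$ back to $g^*(t+t_*/s)$. Hence $\Psi_s^*(\tilde g_s,\tilde\alpha_s)\to(g^*,\alpha^*)$ smoothly. The deck group becomes the group of translations by $\Psi_s^{-1}\Gamma\subset Z\times\R^{n-1}$. If $x\in Z\times\R^{n-1}$, the images of $0$ and $\Psi_s(x)$ in $M$ have $d_\infty$-distance zero. By the uniform convergence above, $x$ lies within Euclidean distance $o(1)$ of $\Psi_s^{-1}\Gamma$, uniformly in $x$. So the deck groups converge to $Z\times\R^{n-1}$.
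\end{proof}

\section{A monotone quantity on \texorpdfstring{$\T^2$}{T2}}\label{s:monotone}

In this section $M=\T^2$ and $[\alpha]\neq0$.

\begin{lemma}\label{l:EV}
The product $EV$ is nonincreasing and has a positive limit. Moreover, $tE/V\to2$.
\end{lemma}

\begin{proof}
By \eqref{VE} and the Cauchy--Schwarz inequality,
\[
(EV)'\le-\frac V4\int_M|\alpha|^4dV+\frac{E^2}4\le0 .
\]
By Poincar\'e duality there is a closed 1-form $\beta(0)$ with $\int_M\alpha\wedge\beta=1$. Evolve it by $\partial_t\beta=-dd^*\beta$. Its class is constant, so \eqref{bochner} gives
\[
1=\int_M\alpha(t)\wedge\beta(t)\le\sup_M|\beta(0)|\int_M|\alpha(t)|\,dV\le\sup_M|\beta(0)|\,(EV)^{1/2}.
\]
Thus $EV\to m_0>0$. Since $(V^2)'=EV/2$, we have $V^2/t\to m_0/2$. Hence $tE/V=EV\cdot t/V^2\to2$.
\end{proof}

\begin{proposition}\label{p:parallel}
As $t\to\infty$, we have $t|\alpha|^2\to2$, $t|\nabla\alpha|\to0$ and $tR\to0$, uniformly on $M$.
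\end{proposition}

\begin{proof}
By the diameter bound, a ball of fixed radius in $(\tilde M,t^{-1}\tilde g(t))$ maps onto $M$ for all $t\ge1$. So Theorem~\ref{t:GW} shows that the functions $f=2-t|\alpha|^2$ are uniformly Lipschitz with respect to $t^{-1}g(t)$. They are nonnegative, and their means tend to zero by Lemma~\ref{l:EV}. By the Bishop--Gromov inequality, every ball of radius $r$ in $(M,t^{-1}g(t))$ contains a fraction at least $c(r)>0$ of the volume. Hence $f\to0$ uniformly.

It follows that $|\alpha|^2\equiv2/t$ on every limit in Theorem~\ref{t:GW}. Then \eqref{bochner} gives $\nabla\alpha\equiv0$ there. A surface with a nonzero parallel 1-form is flat. Since this holds for every subsequential limit, the other two assertions follow.
\end{proof}

\begin{proposition}\label{p:entry}
For every $\eps>0$ and all large $t$, there is a flat metric $g_0$ on $M$ for which $\alpha(t)$ is parallel and $|g(t)-g_0|_{g_0}\le\eps$.
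\end{proposition}

\begin{proof}
The statement is scale invariant, so we work with $\hat g=t^{-1}g(t)$. Write $\alpha=\alpha_H+d\xi$ with $\alpha_H$ harmonic. Then $\Delta\xi=\dv\alpha\to0$ uniformly. We claim that $\sup|d\xi|\to0$.

Otherwise there are times $t_i\to\infty$ and points $x_i$ with $A_i=\sup|d\xi_i|=|d\xi_i|(x_i)\ge c$. The functions $(\xi_i-\xi_i(x_i))/A_i$ are bounded by the diameter, and their Laplacians tend to zero. Along a subsequence, the universal covers based at $x_i$ converge smoothly to the Euclidean plane. By elliptic estimates, the lifted functions subconverge in $C^1_{\mathrm{loc}}$ to a bounded harmonic function with nonzero gradient at the origin. This contradicts Liouville's theorem and proves the claim.

The form $\beta=*\alpha_H$ is closed, and $|\beta-*\alpha|\to0$. Since $\alpha\otimes\alpha+*\alpha\otimes*\alpha=|\alpha|^2\hat g$ and $|\alpha|^2\to2$, the tensor
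\[
g_0=\tfrac12(\alpha\otimes\alpha+\beta\otimes\beta)
\]
satisfies $|g_0-\hat g|_{\hat g}\to0$. For large $t$, local primitives of $\alpha$ and $\beta$ are therefore coordinates, and both $g_0$ and $\alpha$ have constant coefficients in them.
\end{proof}

\section{Stability of the model solutions}\label{s:stability}

\subsection{The DeTurck gauge}

Assume the hypotheses of Theorem~\ref{t:stability}, and write $(M,g_0)=\R^n/\Gamma$. After replacing $a$ by the mean of $\alpha(0)$, we have $\alpha(0)=a+d\xi$ with $|d\xi|\le4\eps|a|$. The map $x\mapsto x+\xi(x)a^\sharp/|a|^2$ is a local diffeomorphism homotopic to the identity, hence a diffeomorphism. It pulls $a$ back to $\alpha(0)$. So we may assume $\alpha(0)=a$, at the cost of multiplying $\eps$ by $C(n)$.

We rescale parabolically so that $|a|^2_{g_0}=2$, and translate time so that the flow starts at $t=1$. Neither change affects the conclusions. In suitable linear coordinates we then have $g_0=g^*(1)$ and $a=\alpha^*$.

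Let $W^k=g^{ij}\Gamma_{ij}^k$ and $P=\partial_t-g^{kl}\partial_k\partial_l$. In the rest of this section, $g$ denotes the solution of $\partial_tg=-2\ric+\mathcal L_Wg+d\theta^2$ with the given initial metric. By \cite[Lemma 2.1]{Sh}, this equation reads
\begin{equation}\label{deturck}
Pg=Q+d\theta^2,\qquad Q=g^{-1}*g^{-1}*\partial g*\partial g .
\end{equation}
Here $Q$ and $W$ are equivariant under linear changes of coordinates. Define diffeomorphisms by $\partial_t\varphi_t=-W\circ\varphi_t$ and $\varphi_1=\mathrm{id}$. Since $\dv_g\alpha^*=-\alpha^*(W)$, the pair $(\varphi_t^*g,\varphi_t^*\alpha^*)$ solves \eqref{flow}. By uniqueness, it is the solution in the theorem.

Unless stated otherwise, norms of tensors are taken with respect to $g^*(t)$. This metric is nondecreasing in $t$, so its time derivative makes a nonpositive contribution to the evolution of the norm of a covariant tensor.

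\begin{lemma}\label{l:apriori}
If $\eps_0=\eps_0(n)$ is small and $|g(1)-g^*(1)|\le\eps_0$, then $g$ exists for all $t\ge1$ and $|g-g^*|\le\eps_0$. Moreover, $t^{j/2}|\partial^jg|\le C_j$ for $t\ge2$.
\end{lemma}

\begin{proof}
The tensor $h=g-g^*$ solves $Ph=Q$. As long as $|h|\le2\eps_0$, we have
\[
P|h|^2\le-|\partial h|^2,\qquad P|\partial h|^2\le-|\partial^2h|^2+C|\partial h|^4,
\]
with $C=C(n)$. The first inequality preserves $|h|\le\eps_0$. The function $F=(256\eps_0^2+|h|^2)|\partial h|^2$ then satisfies
\[
PF\le-(1-257C\eps_0^2)|\partial h|^4-256\eps_0^2|\partial^2h|^2+16\eps_0|\partial h|^2|\partial^2h|\le-\tfrac12|\partial h|^4\le-F^2 .
\]
Hence $F\le1/(t-1)$. Lift to $\R^n$ and rescale a parabolic cylinder of size comparable to $\sqrt{t-1}$ to unit size. There each component of $h$ solves a uniformly parabolic scalar equation with bounded right-hand side. The interior H\"older, $L^q$ and Schauder estimates bound all derivatives. In particular, the solution extends for all time.
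\end{proof}

\subsection{Decay in the DeTurck gauge}

In the irrational case, call a function of $t$ \emph{rapidly decaying} if it is $O(e^{-(1-\kappa)I(t)})$ for every $\kappa>0$. Since $I(t)/\log t\to\infty$, this property is preserved by multiplication by powers of $t$ and by integration over $[t,\infty)$.

\begin{proposition}\label{p:decay}
There is a constant tensor $B$ such that $(\bar g(t)=B+t\,d\theta^2,\alpha^*)$ is a model solution and the following holds. For each $j\ge0$, the quantity $t^{j/2}\sup|\partial^j(g-\bar g)|$ is $O(t^{-\lambda})$ in the rational case, and is rapidly decaying in the irrational case.
\end{proposition}

\begin{proof}
\textbf{Step 1}: The energy inequality. Let $\langle\cdot\rangle$ be the mean over $M$ with respect to Lebesgue measure. The constant metric $m(t)=\langle g(t)\rangle$ is $\eps_0$-close to $g^*(t)$. Put
\[
y=\langle|g-m|_m^2\rangle,\qquad D=\langle|\partial g|_m^2\rangle,\qquad\eta=\sup|g-m|_m\le3\eps_0 .
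\]
Write \eqref{deturck} as $\partial_tg=\partial_k(g^{kl}\partial_lg)+\tilde Q+d\theta^2$, where $|\tilde Q|\le C|\partial g|^2$. Then
\begin{equation}\label{mean}
m'=d\theta^2+q,\qquad|q|\le CD .
\end{equation}
Now differentiate $y$. Spatially constant terms in $\partial_t(g-m)$ drop out, because $\langle g-m\rangle=0$. The variation of the norm contributes at most $CDy$, because $d\theta^2\ge0$. Integration by parts gives
\[
y'\le-2\big\langle g^{kl}(\partial_kg,\partial_lg)_m\big\rangle+C\eta D+CDy\le-2(1-C\eta)D,
\]
with $C=C(n)$. We take $\eps_0$ so small that $C\eta\le\frac12$. The Poincar\'e inequality for the flat metric $m$, with first eigenvalue $\lambda_1(m)$, then gives
\begin{equation}\label{energy}
y'\le-D,\qquad y'\le-2(1-C\eta)\lambda_1(m)\,y .
\end{equation}
From now on, constants may depend on the solution.

\textbf{Step 2}: Pointwise bounds. We claim that for $j\ge1$, $0<\kappa\le\frac12$ and $t\ge4$,
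\begin{equation}\label{pointwise}
\eta(t)^2+t^j\sup|\partial^jg(t)|^2\le C_{j,\kappa}\int_{(1-\kappa)t}^tD\,ds\le C_{j,\kappa}\,y((1-\kappa)t).
\end{equation}
Differentiating \eqref{deturck} shows that $\partial g$ solves a homogeneous linear parabolic system with principal part $P$. By Lemma~\ref{l:apriori}, its coefficients and all their derivatives are bounded at scale $\sqrt t$. Interior estimates therefore bound $t^j|\partial^jg|^2$ by the integral over $[(1-\kappa)t,t]$ of the mean of $|\partial g|^2$ on a ball of radius $\sqrt t$ in $\R^n$.

A fixed fundamental domain has diameter at most $C\sqrt t$. Its translates that meet this ball lie in a ball of radius $C\sqrt t$, so the mean on the ball is at most $CD$. For the same reason, $\eta\le C\sqrt t\sup|\partial g|$. This proves the first inequality, and the second follows from \eqref{energy}.

\textbf{Step 3}: The choice of $B$. Define each component of $B$ to be the limit of the corresponding component of $m-t\,d\theta^2$ if a finite limit exists, and zero otherwise. For $\nu>0$ with $\nu\neq\frac12,1$, we claim that
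\begin{equation}\label{ode}
D=O(t^{-1-\nu})\quad\Longrightarrow\quad|m-\bar g|=O(t^{-\nu}).
\end{equation}
By \eqref{mean}, a component of $q$ with $i\in\{0,1,2\}$ indices equal to $\theta$ is $O(t^{i/2-1-\nu})$. Integrate it over $[t,\infty)$ if $\nu>i/2$, and over $[1,t]$ if $\nu<i/2$. In both cases the corresponding component of $m-\bar g$ is $O(t^{i/2-\nu})$, which is \eqref{ode}.

\textbf{Step 4}: The rates. Since $m(t)\le2t\,g^*(1)$, we have $\lambda_1(m)\ge c/t$. So $y=O(t^{-c})$ by \eqref{energy}. Then \eqref{pointwise} and \eqref{ode} give $\eta+|m-\bar g|=O(t^{-c})$. In particular $\bar g(t)$ is positive definite for large $t$, so it defines a model solution. Now \eqref{energy} improves to
\[
y'\le-2(1-Ct^{-c})\mu(t)\,y\qquad\text{for large }t.
\]

In the rational case, Lemma~\ref{l:spectrum} gives $y=O(t^{-2\lambda})$. The result follows from \eqref{pointwise}, and from \eqref{ode} with some $\nu\in(\lambda,2\lambda)$.

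In the irrational case, $y^{1/2}$ is rapidly decaying. The function $I$ is concave, so $I((1-\kappa)t)\ge(1-2\kappa)I(t)$ for large $t$. By \eqref{pointwise}, $\eta$ and all derivatives of $g$ are rapidly decaying. So is $m-\bar g=-\int_t^\infty q\,ds$.
\end{proof}

\subsection{Removing the gauge}

Let $\|\cdot\|_j$ denote the $C^j$ norm of components in the fixed coordinates $(\theta,v)$. Call a quantity \emph{negligible} if it is $O(t^{-N})$ in $\|\cdot\|_j$ for all $j$ and $N$. In the rational case, Proposition~\ref{p:decay} gives
\begin{equation}\label{W}
\|W^\theta\|_j=O(t^{-1-\lambda}),\qquad\|W^v\|_j=O(t^{-1/2-\lambda}).
\end{equation}
The second bound is not integrable if $\lambda\le\frac12$. The next lemma supplies an integrable one.

\begin{lemma}\label{l:W}
In the rational case, $\partial_vW$ is negligible, and $\|W^v\|_j=O(t^{-1-c})$ for every $j$.
\end{lemma}

\begin{proof}
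The leaves of $\ker d\theta$ are translates of one compact subtorus. Every $v$-derivative of a function $f$ has mean zero on each leaf, so $\sup|\partial_vf|\le C_k\sup|\partial_v^kf|$ for all $k\ge1$. By Lemma~\ref{l:apriori}, the components of $\partial_\theta^i\partial_v^kg$ are $O(t^{1-k/2})$. Hence $\partial_vg$ is negligible, and so is $\partial_vW$.

Let $\sigma=(g_{\theta v^i})\in\R^{n-1}$, measured in the Euclidean norm. A 1-jet of metrics with $\partial_vg=0$ and $\sigma=\partial_\theta\sigma=0$ is fixed by the reflection $v\mapsto-v$. This reflection changes the signs of $Q_{\theta v}$ and $W^v$, so both vanish on such a jet. Compare the jet of $g$ with the one obtained by setting these entries to zero. Working in a $g^*(t)$-orthonormal frame, we find
\[
|W^v|\le CS,\qquad t^{-1/2}|Q_{\theta v}|\le C|\partial g|\,S,\qquad
S=|\partial_vg|+t^{-1}|\partial_\theta\sigma|+t^{-1/2}|\sigma||\partial g| .
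\]
Since $|\partial g|=O(t^{-1/2-\lambda})$, this gives
\begin{equation}\label{odd}
\begin{aligned}
|Q_{\theta v}|&\le Ct^{-1-\lambda}(1+|\sigma|+|\partial_\theta\sigma|),\\
|W^v|&\le Ct^{-1}|\partial_\theta\sigma|+Ct^{-1-\lambda}(1+|\sigma|).
\end{aligned}
\end{equation}
We have $P\sigma=Q_{\theta v}$, and therefore
\[
P|\sigma|^2\le-t^{-1}|\partial_\theta\sigma|^2+2|\sigma||Q_{\theta v}|\le Ct^{-1-\lambda}(1+|\sigma|^2).
\]
By the maximum principle, $\sigma$ is bounded. Also $\|\sigma\|_j=O(t^{1/2})$ for all $j$. Interpolation on the fixed torus then gives $\|\sigma\|_j=O(t^\kappa)$ for all $j$ and all $\kappa>0$.

By Proposition~\ref{p:decay}, $tg^{\theta\theta}=1+O(t^{-c})$. Together with \eqref{odd} and the negligibility of $\partial_v\sigma$, this shows that
\[
(\partial_t-\Delta_{g^*(t)})\sigma=O(t^{-1-c})
\]
uniformly on $M$. Since $\lambda_1(g^*(t))\ge c/t$, we obtain $\langle|\sigma-\langle\sigma\rangle|^2\rangle=O(t^{-c})$. Interpolation gives $\sup|\partial_\theta\sigma|=O(t^{-c})$, and then $\sup|W^v|=O(t^{-1-c})$ by \eqref{odd}. A last interpolation, with \eqref{W}, gives this bound in every $\|\cdot\|_j$, with a smaller $c$.
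\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stability}]
In both cases $\|W\|_j$ is integrable in time for every $j$. So $\varphi_t$ and $\varphi_t^{-1}$ are bounded in every $C^j$, and $\varphi_t$ converges smoothly to a diffeomorphism $\varphi_\infty$ homotopic to the identity. Put $\psi_t=\varphi_t\circ\varphi_\infty^{-1}$. Then
\begin{equation}\label{zeta}
\psi_t=\mathrm{id}+\zeta_t,\qquad\zeta_t=\int_t^\infty W(s)\circ\psi_s\,ds .
\end{equation}
The solution of \eqref{flow} is the pullback of $(\psi_t^*g,\psi_t^*\alpha^*)$ by $\varphi_\infty$. We take $(\varphi_\infty^*\bar g,\varphi_\infty^*\alpha^*)$ as the model, so it remains to compare $(\psi_t^*g,\psi_t^*\alpha^*)$ with $(\bar g,\alpha^*)$.

In the irrational case, $\|\zeta_t\|_j$ is rapidly decaying. The required bounds follow from Proposition~\ref{p:decay}, since the norms involved differ only by powers of $t$.

In the rational case, we have
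\[
\|\zeta^\theta_t\|_j=O(t^{-\lambda}),\qquad\|\zeta^v_t\|_j=O(t^{1/2-\lambda}).
\]
The first bound comes from \eqref{W}. The second comes from \eqref{W} if $\lambda>\frac12$, and from Lemma~\ref{l:W} if $\lambda\le\frac12$. Differentiating \eqref{zeta} gives
\[
\partial_v\zeta_t=\int_t^\infty\big((\partial_vW)\circ\psi_s+(\partial W\circ\psi_s)\,\partial_v\zeta_s\big)\,ds .
\]
So for large $t$, the finite quantity $A(t)=\sup_{s\ge t}\|\partial_v\zeta_s\|_j$ satisfies $A(t)\le C_Nt^{-N}+\frac12A(t)$ for every $N$. Thus $\partial_v\zeta_t$ is negligible. In the norm of $g^*(t)$, these three estimates say that
\[
t^{(j-1)/2}|\partial^j\zeta_t|=O(t^{-\lambda})\qquad(j\ge1).
\]
Write $\psi_t^*g-\bar g=\psi_t^*(g-\bar g)+(\psi_t^*\bar g-\bar g)$ and $\psi_t^*\alpha^*-\alpha^*=\sqrt2\,d\zeta_t^\theta$. Proposition~\ref{p:decay} now gives $\Theta_j=O(t^{-\lambda})$.

The blow-down statements follow from Proposition~\ref{p:blowdown}. The optimality of $\lambda$ is the next proposition.
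\end{proof}

\subsection{Optimality of the exponent}

\begin{proposition}\label{p:sharp}
Every rational class on $\T^n$ contains a solution with $\sup_M|R|\ge ct^{-1-\lambda}$ for large $t$. For this solution, no model satisfies $\Theta_0+\Theta_1+\Theta_2=o(t^{-\lambda})$.
\end{proposition}

\begin{proof}
The group $\mathrm{GL}(n,\Z)$ acts transitively on primitive classes, and we may take products with flat tori. So it suffices to treat $\alpha^*$ on $\R/L\Z\times\R/\Z$, where $L=\ell/\sqrt2$. Put $k=2\pi/L$, so that $k^2=\lambda$. Solve \eqref{deturck} with $g(1)=d\theta^2+e^{\eps\cos k\theta}dv^2$, where $\eps>0$ is small.

By symmetry, $g=u\,d\theta^2+e^wdv^2$, where $u$ and $w$ are even in $\theta$ and independent of $v$. For such a metric $R=-\Delta w$. Hence $\partial_tw=-R+W(w)=u^{-1}w_{\theta\theta}$. Put $b=t/u$ and $z=-w_\theta$. Then
\[
t\,\partial_tz=b\,z_{\theta\theta}+b_\theta z_\theta\quad\text{on }[0,L/2],\qquad z(\cdot,1)=\eps k\sin k\theta .
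\]
Both $z$ and $b_\theta$ vanish at the endpoints. By Proposition~\ref{p:decay}, $\|b-1\|_2\le Ct^{-c}$, and so $|b_\theta|\le Ct^{-c}\sin k\theta$. Therefore $A(t)\sin k\theta$ is a subsolution if $A(1)=\eps k$ and $tA'=-(\lambda+Ct^{-c})A$. The maximum principle gives $z(L/4,t)\ge ct^{-\lambda}$.

Let $r$ be arclength in the $\theta$ direction, and integrate $\partial_r(e^{w/2}\partial_rw)=-e^{w/2}R$ over $0\le\theta\le L/4$. Since $w$ is bounded and $u\asymp t$, we get $ct^{-1/2-\lambda}\le C\sqrt t\sup|R|$. This is the first assertion. The second follows because $t\sup|R|\le C(\Theta_2+\Theta_1^2)$ when $\Theta_0$ is small.
\end{proof}

\section{Proof of Theorem~\ref{t:main} and Corollary~\ref{c:diameter}}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:entry}, there is a time $T$ at which the solution satisfies the hypotheses of Theorem~\ref{t:stability}, with $a=\alpha(T)$. Apply that theorem to $(g(T+t),\alpha(T+t))$. A time translate of a model solution is again a model solution, so the result follows.
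\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:diameter}]
Since $\Theta_0\to0$, we may replace $g$ by $\bar g$. A flat 2-torus of area $A$ and systole $s$ has diameter $\asymp A/s$, with universal constants, and first eigenvalue $4\pi^2s^2/A^2$. Here $A\asymp\sqrt t$. The class $(i,q)\in\Z^2$ has length $\asymp|i|+|q|+\sqrt t\,|i+q\omega|$.

The convergents are best approximations, and $\operatorname{dist}(q_k\omega,\Z)\asymp1/q_{k+1}$. Hence
\[
s\asymp\min_{q\ge1}\big(q+\sqrt t\operatorname{dist}(q\omega,\Z)\big)\asymp\min_i\,\max\{q_i,\sqrt t/q_{i+1}\}.
\]
If $q_k^4\le t\le q_{k+1}^4$, the term with $i=k$ is at most $t^{1/4}$ and all other terms are at least $t^{1/4}$. This proves the formula for the diameter.

On this interval, $\min\{\sqrt t/q_k,q_{k+1}\}$ is at least $t^{1/4}$, with equality at the endpoints. Its ratio to $t^{1/4}$ is largest at $t=q_k^2q_{k+1}^2$, where the ratio is $(q_{k+1}/q_k)^{1/2}$. These ratios are bounded exactly when $\omega$ is badly approximable. In that case $\mu\asymp t^{-1/2}$, so $I\asymp\sqrt t$.

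The quotient of the logarithm of the minimum by $\log t$ is largest at the same time, where it equals $\log q_{k+1}/(2\log q_k+2\log q_{k+1})$. The last assertion follows from the formula $\nu=1+\limsup_k\log q_{k+1}/\log q_k$.
\end{proof}

\section{Proof of Theorem~\ref{t:genus}}\label{s:genus}

Let $M$ have genus $p\ge2$. We consider solutions on $[1,\infty)$ that satisfy \eqref{scalar}, and use $\tau=\log t$ as the time variable. Constants depend on the solution only through upper bounds for $V$ and $E$ at $t=1$.

\subsection{Comparison with the hyperbolic metric}

Write $\hat g=t^{-1}g(t)=e^uh$, where $h$ has scalar curvature $-1$ and area $8\pi(p-1)$. The scalar curvature $\hat R$ of $\hat g$ satisfies
\begin{equation}\label{conformal}
-\Delta_hu=1+\hat Re^u,\qquad\hat R\ge-1 .
\end{equation}
Evaluating at a minimum of $u$ shows that $u\ge0$. Let $\rho=\vol(M,\hat g)-\vol(M,h)\ge0$. The energy $E$ is conformally invariant, and \eqref{VE} becomes
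\[
\frac{d\rho}{d\tau}=\frac E4-\rho,\qquad
-\frac{dE}{d\tau}=\mathcal D:=\int_M\Big(2(\dv_{\hat g}\alpha)^2+\frac14|\alpha|_{\hat g}^4\Big)dV_{\hat g}.
\]
So $\rho$ is bounded, and $\mathcal D\ge cE^2$ by the Cauchy--Schwarz inequality. As in \cite[Corollaries 2.2 and 2.3]{LS}, integration gives
\begin{equation}\label{logdecay}
E+\rho\le\frac C{1+\tau}.
\end{equation}

\begin{lemma}\label{l:thick}
Fix $\iota,r>0$. On $h$-balls of radius $r$ whose centers satisfy $\inj_h\ge\iota$, we have $d_{\hat g}-d_h\to0$ uniformly as $\tau\to\infty$. Hence $\hat g$ and $h$ have the same pointed Gromov--Hausdorff limits at such centers.
\end{lemma}

\begin{proof}
We have $d_{\hat g}\ge d_h$, and $\inj_h$ is bounded below on the concentric balls of radius $3r$. So it suffices to treat an $h$-geodesic segment of length $l$ in the middle half of an embedded $h$-disc $U$ of fixed radius. We show that its $\hat g$-length is at most $l+o(1)$.

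By the Gauss--Bonnet theorem, the nonnegative measure $m=(\hat R+1)\,dV_{\hat g}$ has total mass $\rho$. Let $u_1\ge0$ be its Dirichlet Green potential on $U$. By \eqref{conformal}, $u-u_1$ is subharmonic on $U$. It is at most $u$, and $\int u\,dV_h\le\rho$. Hence $u-u_1\le C\rho$ on the middle half of $U$.

The Green function is at most $\frac1{2\pi}\log(C/d_h)$. If $m(U)>0$, Jensen's inequality gives, as in \cite{BM},
\[
e^{u_1(x)/2}\le\frac1{m(U)}\int_U\Big(\frac C{d_h(x,y)}\Big)^{\rho/4\pi}dm(y).
\]
If $m(U)=0$, then $u_1=0$. In both cases the $\hat g$-length of the segment is at most
\[
e^{C\rho}\int_{-l/2}^{l/2}(C/|s|)^{\rho/4\pi}\,ds=l+o(1).\qedhere
\]
\end{proof}

\subsection{A gradient inequality}

For $\ell>0$, consider the following condition at a given time:
\begin{equation}\label{near}
\text{some closed 1-form $\alpha'$ with periods in $\ell\Z$ satisfies }\|\alpha-\alpha'\|_{L^2}^2\le E/4 .
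\end{equation}
In this subsection constants may also depend on $\ell$.

\begin{lemma}\label{l:gradient}
Whenever \eqref{near} holds, $\mathcal D\ge c(1+\tau)^{2/5}E^2$.
\end{lemma}

\begin{proof}
We may assume $E>0$. Write $\alpha'=df$ with $f:M\to\R/\ell\Z$, and note that $\|df\|_{L^2}^2\le3E$. Let $J\ge4p$ be an integer, and divide the circle into $3J$ consecutive closed arcs of length $s=\ell/(3J)$. Call an arc \emph{heavy} if its preimage under $f$ has $h$-area greater than $24E/s^2$.

For a heavy arc, let $\phi$ be the function on the circle that equals $1$ on the arc, decreases linearly to $0$ across the two adjacent arcs, and vanishes elsewhere. Then $\phi\circ f$ has Rayleigh quotient less than $1/8$ with respect to $h$. If the positions of two arcs are congruent modulo $3$, these functions are nonzero on disjoint sets.

By \cite{OR}, the eigenvalues $0=\lambda_0<\lambda_1\le\cdots$ of a closed surface of genus $p$ and Gauss curvature $-1$ satisfy $\lambda_{2p-2}>1/4$. So $\lambda_{2p-2}(h)>1/8$. By the min-max principle, each residue class contains at most $2p-2$ heavy arcs.

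Let $H$ be the union of the heavy arcs and let $\Omega=M\setminus f^{-1}(H)$. Then $|H|\le6ps\le\ell/2$. Since $u\ge0$,
\[
\vol(\Omega,\hat g)\le\vol(\Omega,h)+\rho\le24\ell Es^{-3}+\rho .
\]
Choose a Lipschitz function $F$ on the circle with $F'=1$ on $H$, with $F'=-|H|/(\ell-|H|)\in[-1,0]$ elsewhere, and with $|F|\le|H|$. By \eqref{near} and integration by parts,
\[
\frac E2-2\int_\Omega|\alpha|^2dV_{\hat g}\le\int_MF'(f)\langle\alpha',\alpha\rangle\,dV_{\hat g}=-\int_MF(f)\dv_{\hat g}\alpha\,dV_{\hat g}\le Cs\,\mathcal D^{1/2}.
\]
Also $\int_\Omega|\alpha|^2dV_{\hat g}\le2\vol(\Omega,\hat g)^{1/2}\mathcal D^{1/2}$. Therefore
\[
E^2\le C(s^2+Es^{-3}+\rho)\,\mathcal D .
\]
Take $J=4p\lceil(1+\tau)^{1/5}\rceil$ and apply \eqref{logdecay}.
\end{proof}

\begin{lemma}\label{l:length}
Suppose \eqref{near} holds with a fixed $\ell$ for $0\le\tau<\tau_1\le\infty$. Let $E_0$ be the energy at $\tau=0$. Then, for every $T\ge1$, the Weil--Petersson length of $X$ over this interval is at most $C(TE_0)^{1/2}+CT^{-1/5}$.
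\end{lemma}

\begin{proof}
Integrating Lemma~\ref{l:gradient} gives $E\le C(1+\tau)^{-7/5}$ on $[0,\tau_1)$.

Let $S$ be the trace-free part of $\partial_\tau\hat g$, which is that of $\frac12\alpha\otimes\alpha$. The velocity of $X$ is the $L^2(h)$-orthogonal projection of $e^{-u}S$ onto the trace-free, divergence-free tensors; see \cite[Section 2]{BR}. Since $dV_h\le dV_{\hat g}$,
\[
\Big\|\frac{dX}{d\tau}\Big\|_{WP}^2\le C\int_M|\alpha|_{\hat g}^4\,dV_h\le C\mathcal D .
\]
So the length over $[\tau',\tau'']$ is at most $C((\tau''-\tau')E(\tau'))^{1/2}$. Apply this to the intersections of $[0,\tau_1)$ with $[0,T]$ and with the intervals $[2^kT,2^{k+1}T]$, $k\ge0$, and sum.
\end{proof}

\subsection{Convergence and non-convergence}

We use the following fact \cite{Ma,Wo}. The Weil--Petersson completion of Teichm\"uller space is the space of marked noded surfaces, and its quotient by the mapping class group is the Deligne--Mumford compactification. For the collar lemma we refer to \cite[Chapter 4]{Bu}.

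\begin{proof}[Proof of Theorem~\ref{t:genus}]
If $[\alpha]$ is rational or zero, \eqref{near} holds at all times with $\alpha'=\alpha$. So (i) follows from Lemma~\ref{l:length}. We prove (ii) in three steps.

\textbf{Step 1}: The condition is necessary. Suppose $X(t)$ converges to a possibly noded surface $X_\infty$. Choose a number $L$ that is not the length of a simple closed geodesic of $X_\infty$. Take it so large that the simple closed geodesics shorter than $L$, together with loops around the cusps, generate the first homology of each component.

Let $\mathcal S(t)$ be the finite set of isotopy classes of simple closed $h(t)$-geodesics shorter than $L$. As $t\to\infty$, the geodesics that degenerate to nodes have lengths tending to $0$, and those crossing them have lengths tending to $\infty$. The lengths of the other simple closed geodesics of bounded length approach lengths of simple closed geodesics of $X_\infty$. So for large $t$ no simple closed geodesic has length $L$. By continuity, $\mathcal S(t)$ is eventually a fixed set $\mathcal S$.

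Each $\gamma\in\mathcal S$ has a collar of modulus at least $c(L)$. Hence $(\int_\gamma\alpha)^2\le C(L)E\to0$. The periods do not depend on time, so they vanish on $\mathcal S$. Fix a large $t$, and let $\mathcal C$ be the union of the degenerating geodesics. The curves in $\mathcal S$ generate the image of $H_1(M\setminus\mathcal C)$ in $H_1(M)$, so $\alpha$ is exact on $M\setminus\mathcal C$. Thus $[\alpha]$ is dual to a real combination of the components of $\mathcal C$.

\textbf{Step 2}: The condition is sufficient. Let a nonzero class be dual to $\sum_ic_i\gamma_i$, with the $\gamma_i$ disjoint. After discarding curves and changing coefficients, we may assume that the $\gamma_i$ are linearly independent in homology and that all $c_i\ne0$. Then their complement is connected. Let $X_*$ be a marked noded surface in which exactly these curves are pinched, and let $\mathcal U$ be a Weil--Petersson ball of small radius $r$ about $X_*$. In this step constants may depend on the $c_i$ and on $\mathcal U$.

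For a smooth hyperbolic metric $h$ in $\mathcal U$, represent $\gamma_i$ by its geodesic, of length $l_i$. Differentiating a fixed smooth step function of the signed distance to $\gamma_i$ gives a closed form $\beta_i$ dual to $\gamma_i$. It is supported within distance $1$ of $\gamma_i$ and satisfies
\[
|\beta_i|_h\le C,\qquad\|\beta_i\|_{L^2}^2\le Cl_i .
\]

We claim that every closed form $\alpha$ in our class satisfies $l_i\le CE$. On the complement of the geodesics, $\alpha$ has a primitive, which jumps by $\pm c_i$ across $\gamma_i$. Remove collars about the $\gamma_i$ whose boundary circles have a fixed small length. What remains is uniformly bi-Lipschitz to a fixed compact connected surface. By the Poincar\'e and trace inequalities, the means of the primitive on the two boundary circles of the $i$th collar differ by at most $CE^{1/2}$. The form $\alpha$ also has a primitive on the whole collar, which has modulus at most $C/l_i$. The means of this second primitive on the same circles differ by at most $C(E/l_i)^{1/2}$. The two differences differ by $\pm c_i$. Hence $c_i^2l_i\le CE$, as claimed.

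Choose rational numbers $c_i'$ close to $c_i$, and put $\alpha'=\alpha-\sum_i(c_i-c_i')\beta_i$. By the claim, one fixed choice makes \eqref{near} hold, with a fixed $\ell$, whenever the conformal class lies in $\mathcal U$.

Now take $h$ within distance $r/2$ of $X_*$, and start the flow at $t=1$ from
\[
\alpha=\sum_ic_i\beta_i,\qquad g=\Big(1+\frac14\sup_M|\alpha|_h^2\Big)h .
\]
These data satisfy \eqref{scalar} and have uniformly bounded area. Their energy $E_0$ tends to $0$ as $h\to X_*$. In Lemma~\ref{l:length}, first choose $T$ large and then $h$ close to $X_*$. The length of $X$ up to its first exit from $\mathcal U$ is then less than $r/2$. So $X$ never leaves $\mathcal U$, has finite length, and converges.

\textbf{Step 3}: The other classes. Disjoint curves span a rational isotropic subspace of $H_1(M,\R)$. There are countably many such subspaces, each of dimension at most $p$. So their union has measure zero.

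If a solution is not convergent, its limit set in the Deligne--Mumford compactification is connected and has more than one point. Hence it is uncountable. The isometry types of the components determine a noded surface up to finitely many choices. Lemma~\ref{l:thick} therefore gives uncountably many non-isometric blow-down limits.
\end{proof}

\end{document}
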